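\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\TA}{\mathcal{T}(\A)}


\begin{document}
\title[Positive combinations of projections]{A short proof of the characterization of positive combinations of projections in certain multiplier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a unital separable simple C*-algebra of real rank zero that has finitely many extreme traces and strict comparison of projections. Kaftal, Ng, and Zhang determined which elements of $\M(\A\otimes\K)$ are finite linear combinations of projections with positive coefficients. We give a short proof of their theorem, starting from three standard facts about projections in $\A\otimes\K$. Its main tools are an expansion of positive contractions into series of projections with universal coefficients, and the parallelogram identity. The multiplier algebra is not assumed to have real rank zero.
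\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

This note concerns the last of the following questions about an element of a C*-algebra, and how much of the first two is needed to answer it.
\begin{itemize}
\item[(A)] Is it a finite sum of commutators?
\item[(B)] Does it lie in the linear span of the projections?
\item[(C)] Is it a \emph{positive combination of projections} (a PCP), that is, a finite sum $\sum\alpha_iP_i$ with scalars $\alpha_i>0$ and projections $P_i$?
\end{itemize}

For $B(H)$, question (C) was settled by Fillmore \cite{Fillmore} and by Fong and Murphy \cite{FM}: the positive operators that fail to be PCPs are the compact ones of infinite rank. Kaftal, Ng, and Zhang answered it for purely infinite simple algebras in \cite{KNZpi}. They then considered unital separable simple algebras $\A$ with real rank zero, stable rank one, strict comparison of projections, and finitely many extreme traces, treating $\A\otimes\K$ in \cite{KNZcomm} and $\M=\M(\A\otimes\K)$ in \cite{KNZ}. The main result of the latter paper \cite[Theorem 6.4]{KNZ} says that if $\M$ has real rank zero, then $T\in\M_+$ is a PCP exactly when $T$ is full or its range projection $R_T$ has finite trace for each $\tau$ whose trace ideal $I_\tau$ contains $T$.

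That proof rests on a long chain of results. Question (A) is solved in corners of $\A\otimes\K$ by combining Lin's embedding of AH-algebras \cite{Lin} with Thomsen's estimates \cite{Thomsen}, and is carried to corners of $\M$ through the corona algebra. Theorems of Marcoux \cite{Marcoux02,Marcoux06} give (B). Question (C) then requires a $2\times2$ matrix lemma, Brown's interpolation theorem, and projections with prescribed traces. The same authors later removed the hypothesis on the real rank of $\M$ by proving strict comparison of positive elements in $\M$ \cite{KNZpos}. Question (A) has been studied further by Ng and Robert \cite{NR} and by Cui and Ma \cite{CM}.

Our aim is a direct proof of the theorem (Theorem \ref{T:PCP}). It uses neither real rank zero of $\M$ nor stable rank one of $\A$, and it covers the elements of $\A\otimes\K$ at the same time. We keep the order (A), (B), (C) of \cite{KNZ}, but invoke none of the results in the previous paragraph. Two observations make this possible.

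First, every positive contraction in $\M$ is a series $\sum\lambda_lP_l$ of projections with \emph{universal} summable rational coefficients (Lemma \ref{L:series}). After truncating and clearing denominators, the element is represented by a single projection in a matrix algebra of fixed size. Comparison of projections, proved in Section \ref{S:3}, then gives (A) in Section \ref{S:4}. A computation with symmetries gives (B) in Section \ref{S:5}. We make no attempt to match the constants of \cite{KNZ} in these two steps, since they play no role in (C).

Second, if $P$ is a projection and $x=xP$, then
$$P+xx^*=\tfrac12(P+x)(P+x)^*+\tfrac12(P-x)(P-x)^*.$$
By (B), both terms on the right are PCPs when $x$ is small, whatever the position of the range of $x$ relative to $P$. In Section \ref{S:6} this lets finitely many terms of the series for $T$ absorb its tail.

\section{Preliminaries}\label{S:2}

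Throughout, $\A$ is a unital separable simple C*-algebra of real rank zero. Its simplex $\TA$ of tracial states is nonempty and has finitely many extreme points $\tau_1,\dots,\tau_n$. We assume strict comparison of projections: if $p,q\in\A$ are projections and $\tau(p)<\tau(q)$ for all $\tau\in\TA$, then $p\precsim q$.

Put $\B=\A\otimes\K$ and $\M=\M(\B)\subset\B^{**}$. For $\tau\in\TA$ we also write $\tau$ for the normal trace extending $\tau\otimes\operatorname{Tr}$ to $\B^{**}=\A^{**}\,\overline\otimes\,B(H)$. The range projection $R_T$ of $T\in\M_+$ is taken in $\B^{**}$. For a projection $P\in\M$ let
$$S(P)=\{j\mid\tau_j(P)<\infty\}.$$
For $j\in S(P)$, $\tau_j$ is a bounded trace on $P\M P$.

The projections $P\in\M$ with $\tau(P)<\infty$ generate a closed ideal $I_\tau$. It contains no other projections. Indeed, $I_\tau$ lies in the closure of the algebraic ideal $\{x\in\M\mid\tau(x^*x)<\infty\}$, and a projection in the closure of an ideal belongs to that ideal. In particular $1\notin I_\tau$.

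We quote the following three facts.
\begin{itemize}
\item[(F1)] Every hereditary C*-subalgebra of $\B$ has real rank zero and has an increasing sequence of projections as an approximate identity \cite{BP}.
\item[(F2)] Strict comparison passes to $\B$: if $p,q\in\B$ are projections and $\tau_j(p)<\tau_j(q)$ for all $j$, then $p\precsim q$ \cite[Lemma 2.4]{KNZcomm}.
\item[(F3)] If $\A$ is infinite dimensional, every projection in $\B$ is an orthogonal sum $p+p'+p''$ of projections with $p\sim p'$ and $p''\precsim p$ \cite[Theorem 1.1]{ZhangMat}.
\end{itemize}

By (F1), a projection $P\in\M$ is the strict sum of orthogonal projections $p_k\in\B$. Thus $\tau(P)=\sum\tau(p_k)$, which is nonzero if $P\ne0$. For any bounded sequence $x_k\in p_k\B p_k$, the series $\sum x_k$ converges strictly.

Matrix algebras carry the unnormalized traces. We write $k\cdot P$ for the direct sum of $k$ copies of $P$, padded with zeros when necessary. If $Q\precsim k\cdot P$, then $Q=\sum_{i=1}^ku_i^*u_i$ for some contractions $u_i\in P\M Q$.

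\begin{lemma}\label{L:split}
Let $P\in\M$ be a projection with $P\M P$ infinite dimensional. Then $P=e+f$ for projections with $e\precsim f\precsim2\cdot e$, and $f\M f$ is infinite dimensional.
\end{lemma}

\begin{proof}
If $\A$ is a matrix algebra, then $\M=B(H)$ and $P$ has infinite rank, so $P$ can be halved. Otherwise apply (F3) to each $p_k$ in $P=\sum p_k$, and sum the resulting projections and partial isometries. The last claim follows from $P\precsim2\cdot f$.
\end{proof}

The next lemma is a quantitative form of Zhang's theorem that PCPs are dense in $\M_+$ \cite[Theorem 1.1]{ZhangCor}. Its proof starts from the tridiagonal approximation of Elliott \cite{Elliott} and Zhang \cite{ZhangRiesz}.

\begin{lemma}\label{L:series}
Let $\lambda_{2k+1}=\lambda_{2k+2}=\frac14(\frac{11}{12})^k$ for $k\ge0$, so that $\sum\lambda_l=6$. Every positive contraction $a\in\M$ can be written as $a=\sum_{l=1}^\infty\lambda_lP_l$ with projections $P_l\in\M$.
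\end{lemma}

\begin{proof}
Let $\epsilon=1/72$. Choose an approximate identity of projections $0=f_0\le f_1\le\cdots$ of $\B$ with $\|(1-f_{k+1})af_k\|\le2^{-k}\epsilon$, and put $e_k=f_k-f_{k-1}$. Let $J$ be the set of even, or the set of odd, positive integers, and let $E=\sum_{k\in J}e_k$. Then
$$EaE=\sum_{k\in J}e_kae_k+z+z^*,\quad\text{where}\quad z=\sum_{k\in J}E(1-f_{k+1})ae_k,\quad\|z\|\le\epsilon.$$
Choose selfadjoint $d_k\in e_k\B e_k$ with finite spectrum and $\|d_k-e_kae_k\|\le\epsilon$. Then $\|EaE-\sum_Jd_k\|\le1/24$. Hence the projections $F=\sum_J\chi_{[7/24,\infty)}(d_k)$ and $G=E-F$ of $\M$ satisfy
$$\tfrac14F\le FaF\le F\quad\text{and}\quad\|a^{1/2}Ga^{1/2}\|=\|GaG\|\le\tfrac13.$$
With the inverse taken in $F\M F$, the element $P=a^{1/2}(FaF)^{-1}a^{1/2}$ is a projection, and $\frac14P\le a^{1/2}Fa^{1/2}\le P$. Therefore
$$\tfrac14P\le a^{1/2}Ea^{1/2}\le P+\tfrac13.$$
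Adding over the two choices of $J$, we get projections $P_1,P_2$ with $\frac14(P_1+P_2)\le a\le P_1+P_2+\frac23$. Thus
$$0\le a-\tfrac14(P_1+P_2)\le\tfrac34a+\tfrac16\le\tfrac{11}{12}.$$
Now repeat the argument with $\frac{12}{11}\big(a-\frac14(P_1+P_2)\big)$ in place of $a$, and so on.
\end{proof}

Since $\lambda_lP_l\le a$, any corner of $\M$ that contains $a$ also contains every $P_l$.

\section{Comparison with a projection in $\M(\A\otimes\K)$}\label{S:3}

When $T$ is a projection, the conclusion of the next theorem is that $T\precsim Q$, so it includes the strict comparison theorem \cite[Theorem 3.2]{KNZ}. The idea of holding some summands of $Q$ in reserve is taken from there.

\begin{theorem}\label{T:comp}
Let $T\in\M_+$ and let $Q\in\M$ be a projection with $\tau_j(R_T)<\tau_j(Q)$ for all $j\in S(Q)$. If $Q\in\B$, assume also that $T\in\B$. Then $T=xx^*$ for some $x\in\M Q$.
\end{theorem}

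\begin{proof}
By (F1) there are orthogonal projections $p_0,p_1,\ldots$, possibly zero, whose partial sums $u_k$ form an approximate identity of $\overline{T\B T}$. Then $\sum_k\tau_j(p_k)\le\tau_j(R_T)$. Moreover,
\begin{equation}\label{e:unit}
\|bT^{1/2}(1-u_k)\|\to0\quad\text{for }b\in\B,\text{ and also for $b=1$ if $T\in\B$},
\end{equation}
because in these cases $T^{1/2}b^*bT^{1/2}\in\overline{T\B T}$. We shall find $v_k\in\B$ such that $v_kv_k^*=p_k$, the $v_k^*v_k$ are orthogonal subprojections of $Q$, and $x=\sum T^{1/2}v_k$ converges strictly. Then $x=xQ$, and $xx^*$ is the strict limit of $T^{1/2}u_kT^{1/2}$, which is $T$.

If $Q\in\B$, use (F2) to choose the $v_k$ one after another, with $v_k^*v_k\le Q-\sum_{i<k}v_i^*v_i$. The series converges in norm by \eqref{e:unit}.

If $Q\notin\B$, write $Q=\sum_{k\ge0}q_k$ with nonzero projections $q_k\in\B$. By grouping consecutive terms we may assume that
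$$\tau_j(q_0)>\tau_j(R_T)\ \text{ for }j\in S(Q),\qquad\tau_j(q_k)\ge1\ \text{ for }j\notin S(Q),\ k\ge0.$$
For $j\in S(Q)$ the tails of $\sum_k\tau_j(p_k)$ tend to zero. So by grouping consecutive $p_k$ we may also assume that $\tau_j(p_k)<\tau_j(q_{2k})$ for all $j\in S(Q)$ and $k\ge0$. Form $q_k'$ by adding to $q_{2k}$ a finite number, greater than $\max_j\tau_j(p_k)$, of the $q_i$ with $i$ odd, never using the same $q_i$ twice. Then $\tau_j(p_k)<\tau_j(q'_k)$ for every $j$, and (F2) gives $v_k$ with $v_kv_k^*=p_k$ and $v_k^*v_k\le q_k'$. For $b\in\B$ and $v=v_k+\dots+v_m$ we have
$$\|bT^{1/2}v\|\le\|bT^{1/2}(1-u_{k-1})\|,\qquad\|vb\|\le\|(q_k'+\dots+q_m')b\|.$$
Both bounds tend to zero as $k,m\to\infty$, so the series converges strictly.
\end{proof}

There is a trace preserving isomorphism $\mathbb M_k(\B)\cong\B$, so the theorem also holds in $\mathbb M_k(\M)$.

\section{Sums of commutators in corners of $\M(\A\otimes\K)$}\label{S:4}

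We use Fack's method \cite{Fack} of pushing an error through a sequence of orthogonal corners. As in the version of Ng and Robert \cite[Section 2]{NR}, it is enough to reduce the error by a fixed factor at each step. Here the reduction comes from Lemma \ref{L:series} and two comparisons.

\begin{lemma}\label{L:step}
There is an integer $N$ with the following property. Let $r,s\in\M$ be nonzero projections with $r\precsim3\cdot s$, and let $h\in r\M r$ be a selfadjoint contraction with $\tau_j(h)=0$ for $j\in S(r)$. Then there is a selfadjoint $h'\in s\M s$ with $\|h'\|\le\frac12$ such that $h-h'$ is a sum of $N$ commutators of contractions from $r\M r\cup r\M s\cup s\M r$.
\end{lemma}

\begin{proof}
Fix $L$ with $2\sum_{l>L}\lambda_l\le\frac1{12}$. Fix a multiple $m>12$ of $6$ such that $2m\lambda_l$ is an integer for all $l\le L$. These numbers do not depend on $r$, $s$, or $h$.

By Lemma \ref{L:series}, $r+h=2\sum_{l\le L}\lambda_lP_l+b$ with projections $P_l\le r$ and $0\le b\le\frac1{12}r$. Let $p\in\mathbb M_{12m}(r\M r)$ be the diagonal projection in which each $P_l$, $l\le L$, is repeated $2m\lambda_l$ times and the other entries are zero. Writing $\Delta$ for the sum of the diagonal entries, we have $\Delta(p)=m(r+h-b)$. Hence
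$$\tfrac{11}{12}m\,\tau_j(r)\le\tau_j(p)\le m\,\tau_j(r)\qquad(j\in S(r)).$$
If $r\in\B$, then all matrices over $r\M r$ have entries in $\B$. So in every case Theorem \ref{T:comp} gives $v\in\mathbb M_{12m}(r\M r)$ with $v^*v=p$ and $vv^*\le(m+1)\cdot r$. The complement $d=(m+1)\cdot r-vv^*$ satisfies
$$\tau_j(d)\le(\tfrac m{12}+1)\tau_j(r)<\tfrac m6\tau_j(r)\qquad(j\in S(r)).$$
The same theorem therefore gives $w$ with $w^*w=d$ and $ww^*\le\frac m6\cdot r$. Put
$$g=(b+\tfrac1mr)-\tfrac1m\Delta(ww^*).$$
Both terms lie between $0$ and $\frac16r$, so $\|g\|\le\frac16$. Since $\Delta(vv^*+w^*w)=(m+1)r$,
$$m(h-g)=\Delta(v^*v-vv^*)+\Delta(ww^*-w^*w)=\sum_{i,k}[v_{ik}^*,v_{ik}]+\sum_{i,k}[w_{ik},w_{ik}^*].$$
Finally, write $r=\sum_{i=1}^3u_i^*u_i$ with $u_i\in s\M r$, and put $h'=\sum u_igu_i^*$. Then $\|h'\|\le\frac12$ and $g-h'=\sum[u_i^*,u_ig]$. Thus $N=2(12m)^2+3$ will do.
\end{proof}

\begin{theorem}\label{T:comm}
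Let $P\in\M$ be a projection with $P\M P$ infinite dimensional. Every selfadjoint contraction $h\in P\M P$ with $\tau_j(h)=0$ for $j\in S(P)$ is a sum of $3N$ commutators of contractions in $P\M P$.
\end{theorem}

\begin{proof}
Put $r_0=f_0=P$, and use Lemma \ref{L:split} repeatedly to write $f_k=r_{k+1}+f_{k+1}$ with $r_{k+1}\precsim f_{k+1}\precsim2\cdot r_{k+1}$. Then $r_1,r_2,\ldots$ are orthogonal subprojections of $P$, and $r_k\precsim f_k\precsim3\cdot r_{k+1}$ for $k\ge0$. In particular $S(r_k)=S(P)$.

Starting with $h_0=h$, apply Lemma \ref{L:step} successively to $2^kh_k$. We obtain selfadjoint $h_k\in r_k\M r_k$ with $\|h_k\|\le2^{-k}$ and
$$h_k-h_{k+1}=\sum_{i=1}^N[x_{ki},y_{ki}],\qquad x_{ki},y_{ki}\in P\M P,\quad\|x_{ki}\|,\|y_{ki}\|\le2^{-k/2}.$$
The trace condition passes from $h_k$ to $h_{k+1}$ because bounded traces vanish on commutators. Summing over $k$ gives $h=\sum_i\sum_k[x_{ki},y_{ki}]$.

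For $k\ge1$, the elements $x_{ki}$ and $y_{ki}$ lie in the corner of $r_k+r_{k+1}$. Hence, if $J$ is one of the three sets $\{0\}$, $\{1,3,5,\dots\}$, $\{2,4,6,\dots\}$, orthogonality gives
$$\sum_{k\in J}[x_{ki},y_{ki}]=\Big[\sum_{k\in J}x_{ki},\ \sum_{k\in J}y_{ki}\Big],$$
and the two series on the right converge in norm to contractions.
\end{proof}

\section{Linear combinations of symmetries in corners of $\M(\A\otimes\K)$}\label{S:5}

A symmetry in a unital C*-algebra $\D$ is an element $2p-1$ with $p$ a projection. For $x\in\D$, let $\nu(x)\in[0,\infty]$ be the infimum of $\sum|\alpha_i|$ over all finite decompositions $x=\sum\alpha_is_i$ with $\alpha_i\in\mathbb C$ and symmetries $s_i\in\D$. The function $\nu$ is subadditive and absolutely homogeneous, and $\nu(p)\le1$ for every projection $p$.

The following lemma is a variant of \cite[Theorem 3.8]{Marcoux02}. The last step of its proof is a standard device from the theory of Lie ideals \cite{Herstein}.

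\begin{lemma}\label{L:symm}
Suppose that $1=e+f$ in $\D$, for projections with $e\precsim f\precsim2\cdot e$. Then $\nu([x,y])\le48$ for all contractions $x,y\in\D$.
\end{lemma}

\begin{proof}
Let $z\in e\D f$ be a contraction. The selfadjoint contraction $t=z+z^*$ anticommutes with the symmetry $u=e-f$. So $s_\pm=t\pm u(1-t^2)^{1/2}$ are symmetries, and
$$z+z^*=\tfrac12(s_++s_-),\qquad[z,z^*]=ut^2=\tfrac14(2u-s_+us_+-s_-us_-).$$
Thus $\nu(z+z^*)\le1$ and $\nu([z,z^*])\le1$. If $w\in e\D f$ is another contraction, then
$$z=\tfrac14\sum_{\omega^4=1}\bar\omega\big(\omega z+(\omega z)^*\big),\qquad[z,w^*]=\tfrac14\sum_{\omega^4=1}\omega\,[z+\omega w,(z+\omega w)^*],$$
so $\nu(z)\le1$ and $\nu([z,w^*])\le4$. Now $[z,y]=[z,fye]+zyf-eyz$, where the last two terms lie in $e\D f$. Hence $\nu([z,y])\le6$. Exchanging $e$ and $f$, we get the same bound for all $z$ in the set $Z$ of contractions in $e\D f\cup f\D e$.

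For $z_1,z_2\in Z$, the identity $[z_1z_2,y]=[z_1,z_2y]+[z_2,yz_1]$ gives $\nu([z_1z_2,y])\le12$. By hypothesis $e=v_0^*v_0$ and $f=v_1^*v_1+v_2^*v_2$ with $v_0\in f\D e$ and $v_1,v_2\in e\D f$. So
$$x=exf+fxe+(exv_0^*)v_0+(fxv_1^*)v_1+(fxv_2^*)v_2$$
is a sum of two elements of $Z$ and three products of two elements of $Z$. Therefore $\nu([x,y])\le2\cdot6+3\cdot12=48$.
\end{proof}

\begin{theorem}\label{T:lin}
Let $P\in\M$ be a nonzero projection and let $\D=P\M P$. There is a constant $K$, depending on $P$, such that $\nu(h)\le K\|h\|$ for all selfadjoint $h\in\D$.
\end{theorem}

\begin{proof}
If $\D$ is finite dimensional, use the spectral theorem. Otherwise consider the bounded linear map $\Phi(h)=(\tau_j(h))_{j\in S(P)}$ on $\D_{sa}$. Its range is finite dimensional, and by Lemma \ref{L:series} the projections span a dense subspace of $\D_{sa}$. So the range has a basis $\Phi(p_1),\dots,\Phi(p_d)$, possibly empty, with projections $p_i\in\D$. Write $\Phi(h)=\sum\alpha_i(h)\Phi(p_i)$; the functionals $\alpha_i$ are bounded. Since $h_0=h-\sum\alpha_i(h)p_i$ lies in the kernel of $\Phi$, Theorem \ref{T:comm} and Lemmas \ref{L:split} and \ref{L:symm} give
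$$\nu(h)\le\sum|\alpha_i(h)|+144N\|h_0\|\le K\|h\|$$
for a suitable $K$.
\end{proof}

\section{Positive combinations of projections in $\M(\A\otimes\K)$}\label{S:6}

The next lemma takes the place of the $2\times2$ lemmas of \cite{KNZpi,KNZ,KNZpos}. Its first step, passing from bounded coefficients to positive ones, goes back to \cite{FM}.

\begin{lemma}\label{L:absorb}
For every nonzero projection $P\in\M$ there is an $\eta>0$ such that $P+xx^*$ is a PCP whenever $x\in\M P$ and $\|x\|\le\eta$.
\end{lemma}

\begin{proof}
Take $K\ge1$ as in Theorem \ref{T:lin}. If $h\in P\M P$ is selfadjoint and $\|h\|<1/K$, then $h=\sum\alpha_is_i$ with symmetries $s_i$ of $P\M P$ and $\sum|\alpha_i|<1$. Taking real parts and changing the signs of some $s_i$, we may assume that $\alpha_i\ge0$. Then
$$P+h=\Big(1-\sum\alpha_i\Big)P+\sum2\alpha_i\,\frac{P+s_i}2$$
is a PCP in $P\M P$.

Choose $\eta>0$ with $2\eta+\eta^2<1/K$, and let $w$ be either of $w_\pm=P\pm x$. Then $w^*w\in P\M P$ and $\|w^*w-P\|<1/K$, so $w^*w$ is an invertible PCP in $P\M P$. The element $v=w(w^*w)^{-1/2}\in\M$ satisfies $v^*v=P$, and hence $ww^*=v(w^*w)v^*$ is a PCP. So is $P+xx^*=\frac12(w_+w_+^*+w_-w_-^*)$.
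\end{proof}

\begin{theorem}\label{T:PCP}
Let $\A$ be as in Section \ref{S:2}. A positive element $T\in\M(\A\otimes\K)$ is a PCP if and only if $T$ is full or
\begin{equation}\label{e:cond}
\tau(R_T)<\infty\quad\text{whenever }\tau\in\TA\text{ and }T\in I_\tau.
\end{equation}
\end{theorem}

\begin{proof}
The ideals $I_\tau$ are proper, so a full element satisfies \eqref{e:cond} vacuously. We therefore have to show that $T$ is a PCP if and only if \eqref{e:cond} holds.

Necessity is proved as in \cite{KNZ}. If a PCP $T=\sum\alpha_iP_i$ lies in $I_\tau$, then so does each $P_i$, and $\tau(R_T)=\tau(\bigvee P_i)\le\sum\tau(P_i)<\infty$.

Conversely, assume \eqref{e:cond}. We may suppose that $\|T\|=1$, and write $T=\sum\lambda_lP_l$ by Lemma \ref{L:series}. If a closed ideal does not contain $T$, then it misses some $P_l$. We can thus form a finite nonempty list $Q_1,\dots,Q_k$ of nonzero projections from the series, with repetitions allowed, that contains
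\begin{itemize}
\item a $P_l$ with $\tau_j(P_l)=\infty$, for each $j$ with $T\notin I_{\tau_j}$;
\item a $P_l\notin\B$, if $T\notin\B$;
\item enough copies of some nonzero $P_l$ that $\sum_i\tau_j(Q_i)>\tau_j(R_T)$ for each $j$ with $T\in I_{\tau_j}$.
\end{itemize}
The last item is possible by \eqref{e:cond}. Fix $\delta>0$ such that $k\delta\le\lambda_l$ for every index $l$ used in the list. For $L$ larger than all these indices, put
$$C=\sum_{l\le L}\lambda_lP_l-\delta\sum_{i=1}^kQ_i,\qquad E=\frac1\delta\sum_{l>L}\lambda_lP_l.$$
Then $C$ is a PCP. Since $0\le\delta E\le T$, we have $R_E\le R_T$, and $E\in\B$ if $T\in\B$. So Theorem \ref{T:comp} applies in $\mathbb M_k(\M)$ to $E\oplus0$ and $Q=Q_1\oplus\dots\oplus Q_k$. It gives $X=XQ$ with $XX^*=E\oplus0$. The first row $(x_1,\dots,x_k)$ of $X$ satisfies
$$E=\sum_{i=1}^kx_ix_i^*,\qquad x_i\in\M Q_i,\qquad\|x_i\|^2\le\|E\|.$$
The $Q_i$ and $\delta$ do not depend on $L$, while $\|E\|\to0$ as $L\to\infty$. For large $L$, each $Q_i+x_ix_i^*$ is therefore a PCP by Lemma \ref{L:absorb}, and hence so is
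\[
T=C+\delta\sum_{i=1}^k(Q_i+x_ix_i^*).\qedhere
\]
\end{proof}

\end{document}
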